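\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rk}

\title{On the Dimension of Families of Paradoxical Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generically rigid graph may move in the plane for special edge lengths.
Grasegger, Legersk\'y and Schicho used NAC-colorings to find equations for such lengths in individual graphs.
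We determine the optimal number of equations for all graphs at once.
The proper flexible labelings of a generically rigid graph with $n$ vertices form a set of dimension at most $2n-7$,
so for a Laman graph they satisfy at least four independent equations.
The bound is attained for every $n\geq 6$.
If vertices may coincide, the bound is $2n-6$, and we classify all families that attain it.
\end{abstract}

A labeling of the edges of a graph by positive lengths is flexible if it has infinitely many non-congruent realizations in the plane.
It is proper flexible if infinitely many of them are injective.
By the theorem of Pollaczek-Geiringer~\cite{Geiringer} and Laman~\cite{Laman}, generic rigidity is decided by counting edges.
Some graphs that pass this count nevertheless have proper flexible labelings, and their motions are called paradoxical.

Dixon~\cite{Dixon} found two such motions of $K_{3,3}$.
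Walter and Husty~\cite{WH} showed that there are no others, and Kovalev and Orevkov~\cite{KO} treated all complete bipartite graphs.
Grasegger, Legersk\'y and Schicho characterized the existence of a flexible labeling by NAC-colorings~\cite{GLS1}
and determined the generically rigid graphs with up to eight vertices that have a proper one~\cite{GLS2}.
The Laman graphs with a flexible labeling were later identified by Clinch et al.~\cite{Clinch}.

Our starting point is~\cite{GLS3}, which asks for the irreducible families of proper flexible labelings of a given graph.
It obtains necessary conditions from leading coefficients of Laurent series and from restrictions of active NAC-colorings to 4-cycles.
These classify the motions of $K_{3,3}$, of the three-prism and some of its relatives, and of a graph $Q_1$ with seven vertices.
The conditions are computed for one graph at a time.
For a general graph, a parameter count in \cite[Section~2]{GLS3} predicts at least one equation.
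The dimension of the fibers of the length map easily gives two.

We prove that there are always at least four equations, and that four is optimal.
No hypothesis on the size or the cycles of the graph is needed.
We also classify, for every generically rigid graph, the families of flexible labelings that need only three equations; none of them is proper.
It follows that an injective realization of a generically rigid graph is rigid whenever its coordinates satisfy at most two independent algebraic equations.
Two particular degenerations, a collinear triple and a coincident pair, were studied for infinitesimal rigidity in~\cite{JJ} and~\cite{FJK}.

Section~\ref{sec:prelim} fixes notation and states the main results.
In Section~\ref{sec:levels} we locate the equation produced by the leading coefficient method.
In Section~\ref{sec:active} we determine the active NAC-colorings of generic motions of all graphs with one degree of freedom;
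these graphs take over the role that 4-cycles have in~\cite{GLS3}.
Section~\ref{sec:three} deals with points at constant distances from three moving vertices.
These tools are combined in Section~\ref{sec:defect}, and the main results are derived in Section~\ref{sec:largest}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $G=(V,E)$ is a simple connected graph with $n\geq2$ vertices.

\begin{definition}
A realization $\rho\colon V\to\RR^2$ is \emph{compatible} with a labeling $\lambda\colon E\to\RR_{>0}$
if $\|\rho(u)-\rho(v)\|=\lambda(uv)$ for all $uv\in E$.
The labeling is \emph{flexible} if it has infinitely many compatible realizations modulo direct isometries,
and \emph{proper flexible} if infinitely many of these are injective.
The set of proper flexible labelings is denoted by $\Lambda_G$.
\end{definition}

We use squared lengths as coordinates on the space of labelings.
Let $\rk G$ be the rank of $G$ in the generic rigidity matroid of the plane, so that $G$ has $2n-3-\rk G$ degrees of freedom.
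A graph is called \emph{rigid} if it is generically rigid, that is, if this number is zero.
A \emph{Laman graph} has $2n-3$ edges, and each of its subgraphs with $m\geq2$ vertices has at most $2m-3$ edges.
A \emph{1-dof graph} is a Laman graph on at least three vertices with one edge deleted.
Vertices of degree three are called \emph{cubic}.
We use the following standard facts; see~\cite{Jordan}.
\begin{itemize}
\item[(R1)] A graph is rigid if and only if it has a spanning Laman subgraph.
\item[(R2)] Deleting a vertex of degree two from a Laman graph leaves a Laman graph.
A cubic vertex $v$ of a Laman graph $G$ has non-adjacent neighbors $a,b$ such that $G-v+ab$ is Laman.
\item[(R3)] Two rigid subgraphs with two common vertices have a rigid union.
If every infinitesimal motion of a generic realization is trivial on a set of at least two vertices,
then this set lies in a maximal rigid subgraph, called a \emph{rigid component}.
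\end{itemize}

Our main results are the following.

\begin{theorem}\label{thm:main}
If $G$ is rigid, then every irreducible component of the Zariski closure of $\Lambda_G$ has dimension at most $2n-7$.
For every $n\geq6$, equality holds for some component of some Laman graph.

More generally, let $G$ be arbitrary. The labelings whose injective realizations, modulo direct isometries,
form a set of dimension greater than $2n-3-\rk G$ lie in a variety of dimension at most $\rk G-4$.
\end{theorem}

For non-adjacent vertices $u,v$, let $G/uv$ be the simple graph obtained by identifying them.
Let $\Lambda_{uv}$ be the Zariski closure of the set of labelings induced by realizations with $\rho(u)=\rho(v)$.
It is irreducible of dimension $\rk(G/uv)$.

\begin{theorem}\label{thm:nonproper}
If $G$ is rigid, then the Zariski closure of the set of all its flexible labelings has dimension at most $2n-6$.
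Its components of dimension $2n-6$ are exactly the varieties $\Lambda_{uv}$ for which $G/uv$ has one degree of freedom.
\end{theorem}

We measure dimensions by transcendence degrees, taken over $\QQ$ unless stated otherwise.
Recall that the dimension of a semialgebraic set defined over a countable real field
is the largest transcendence degree of one of its points over that field.

Fix a realization $\rho(u)=(x_u,y_u)$ and put $w_u=x_u+iy_u$, $z_u=x_u-iy_u$. As in~\cite{GLS3}, let
\[
W_{u,v}=w_v-w_u,\qquad Z_{u,v}=z_v-z_u,\qquad d_{uv}=W_{u,v}Z_{u,v}.
\]
Thus $d_{uv}$ is the squared distance. Having oriented the edges, we also write $W_e$, $Z_e$, $d_e$.

\begin{definition}
For $U\subseteq V$ with $|U|\geq2$ and for a subgraph $H$, define subfields of $\CC$ by
\[
K_U=\QQ(W_{u,v}Z_{u',v'}\colon u,v,u',v'\in U),\qquad L_H=\QQ(d_e\colon e\in E_H).
\]
The \emph{defect} of $U$ is $\df U=2|U|-3-\td K_U$. We call $\rho$ \emph{generic on $U$} if $\df U=0$.
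\end{definition}

If $a,b\in U$ have distinct positions, then $K_U$ is generated by the $2|U|-3$ numbers
\begin{equation}\label{eq:coords}
d_{ab}\qquad\text{and}\qquad W_{a,u}/W_{a,b},\quad Z_{a,u}W_{a,b}\quad(u\in U\setminus\{a,b\}).
\end{equation}
These are coordinates modulo direct isometries. For injective $\rho$ and $u\notin U$ they give three observations.
\begin{itemize}
\item[(D1)] We have $\df(U\cup\{u\})\geq\df U\geq0$.
\item[(D2)] The field $K_{U\cup\{u\}}$ is algebraic over $K_U(d_{ua},d_{ub})$ for any distinct $a,b\in U$.
\item[(D3)] Suppose that $u$ lies on a line through two points of $U$, or on the perpendicular to such a line through a point of $U$.
Then $\df(U\cup\{u\})\geq\df U+1$.
\end{itemize}
Indeed, the two coordinates of $u$ are obtained by solving a quadratic equation in (D2), and they satisfy a nontrivial linear equation over $K_U$ in (D3).

If the (injective) realizations compatible with $\lambda$ form a set of dimension at least $j$ modulo direct isometries,
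then one of them has $\td(K_V/L_G)\geq j$.
So $K_V/L_G$ plays the role of the function field of a motion.

\section{Leading coefficients and levels}
\label{sec:levels}

Let $\rho$ be injective and let $\nu$ be a valuation of $K_V$ that is trivial on $L_G$.
We say that an edge $e$ is \emph{higher} than an edge $f$ if $\nu(W_e/W_f)>0$.
This partitions $E$ into \emph{levels} $E_1,\dots,E_j$, listed from lowest to highest.
Write $E_{>i}$ and $E_{<i}$ for the unions of the levels above and below $E_i$.
Let $r$ be the rank function of the graphic matroid. For $F\subseteq E_i$ put
\[
r_W(F)=r(F\cup E_{>i})-r(E_{>i}),\qquad r_Z(F)=r(F\cup E_{<i})-r(E_{<i}).
\]
Summing over the levels, both expressions telescope, so
\begin{equation}\label{eq:telescope}
\sum_{i=1}^j\bigl(r_W(E_i)+r_Z(E_i)\bigr)=2n-2.
\end{equation}
The next lemma counts parameters in the leading coefficient system of \cite[Section~2]{GLS3}, one level at a time.
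A similar splitting underlies the recursion in~\cite{Capco}.

\begin{lemma}\label{lem:count}
If $\emptyset\neq F\subseteq E_i$, then $r_W(F)\geq1$, $r_Z(F)\geq1$ and
\[
\td\QQ(d_e\colon e\in F)\leq r_W(F)+r_Z(F)-1.
\]
\end{lemma}
\begin{proof}
Choose $e_0\in F$. For $e\in F$, let $\omega_e$ and $\zeta_e$ be the residues of $W_e/W_{e_0}$ and $Z_eW_{e_0}$.
They are nonzero, and $\omega_e\zeta_e=d_e$, where $L_G$ is regarded as a subfield of the residue field.

The signed sum of the $W_e$ along a cycle is zero.
For a cycle in $F\cup E_{>i}$, divide this sum by $W_{e_0}$ and take residues. The higher edges disappear.
Hence the $\omega_e$ span a $\QQ$-vector space of dimension at most $r_W(F)$.
This space contains $\omega_{e_0}=1$, so the $\omega_e$ generate a field of transcendence degree at most $r_W(F)-1$.
Since $\nu(Z_e/Z_f)=-\nu(W_e/W_f)$, cycles in $F\cup E_{<i}$ show in the same way that the $\zeta_e$ span a space of dimension at most $r_Z(F)$.
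Adding the two bounds proves the lemma.
\end{proof}

\begin{definition}
A level $E_i$ is \emph{overloaded} if $|E_i|\geq r_W(E_i)+r_Z(E_i)$.
The \emph{median level} of a cubic vertex is the middle one of the levels of its three edges, counted with multiplicity.
\end{definition}

By Lemma~\ref{lem:count}, the lengths in an overloaded level are algebraically dependent.

\begin{proposition}\label{prop:median}
Let $|E|\geq2n-3$. If $j\geq2$, then some level is overloaded.
If $v$ is cubic and the lengths of the edges of $G-v$ are algebraically independent,
then every overloaded level is the median level of $v$.
In particular, all such vertices $v$ have the same median level.
\end{proposition}
\begin{proof}
If no level is overloaded, then \eqref{eq:telescope} gives $|E|\leq2n-2-j$, and hence $j=1$.

Let $E_i$ be overloaded and suppose that it is below the median level of $v$.
Then at least two edges at $v$ are higher than $E_i$.
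As the lengths in $E_i$ are dependent, the third edge $e$ at $v$ belongs to $E_i$.
The set $F=E_i\setminus\{e\}$ is nonempty because $|E_i|\geq2$.
The vertex $v$ is a leaf of $E_i\cup E_{<i}$, so $r_Z(F)=r_Z(E_i)-1$. Lemma~\ref{lem:count} gives
\[
\td\QQ(d_f\colon f\in F)\leq r_W(E_i)+r_Z(E_i)-2\leq|E_i|-2=|F|-1.
\]
This is impossible, since $F$ lies in $G-v$.
If $E_i$ is above the median level, exchange the roles of $r_W$ and $r_Z$.
The last assertion follows, being trivial for $j=1$.
\end{proof}

\section{Active NAC-colorings of generic motions}
\label{sec:active}

A surjective coloring of the edges by red and blue is a \emph{NAC-coloring} if no cycle has exactly one edge of some color.
We call a coloring \emph{active at $\rho$} if, for some valuation of $K_V$ trivial on $L_G$, every red edge is higher than every blue edge.
This is the notion of~\cite{GLS2,GLS3}, with the function field taken over $L_G$ instead of $\CC$.

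\begin{definition}
Consider a surjective coloring with color classes $R$ and $B$.
Put $r'(F)=r(F\cup B)-r(B)$ for $F\subseteq R$, and $r'(F)=r(F\cup R)-r(R)$ for $F\subseteq B$.
The coloring is \emph{sparse} if
\[
|F|\leq r(F)+r'(F)-1\qquad\text{for every nonempty monochromatic }F.
\]
\end{definition}

For $|F|=1$ this is exactly the NAC condition.
We need the following theorem of Bernstein \cite[Section~3]{Bernstein}.

\begin{theorem}[\cite{Bernstein}]\label{thm:bernstein}
Let $A_1,A_2\subseteq\CC^I$ be linear spaces, neither contained in a coordinate hyperplane.
For $F\subseteq I$, let $r_k(F)$ be the dimension of the projection of $A_k$ to $\CC^F$.
The coordinatewise product $A_1\times A_2\to\CC^I$ is dominant if and only if
$|F|\leq r_1(F)+r_2(F)-1$ for all nonempty $F\subseteq I$.
\end{theorem}

A 4-cycle with general lengths has all its NAC-colorings active \cite[Table~1]{GLS3}.
For generic lengths, this extends to all 1-dof graphs as follows.
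Their motions were studied tropically in~\cite{STW} in order to compute the genus.

\begin{theorem}\label{thm:active}
Let $G$ be a 1-dof graph and let $\rho$ be generic on $V$.
A surjective coloring is active at $\rho$ if and only if it is sparse.
\end{theorem}
\begin{proof}
The $2n-4$ lengths are algebraically independent.
Suppose that a valuation makes the coloring active.
No level is overloaded, so \eqref{eq:telescope} gives $2n-4\leq2n-2-j$.
The levels are therefore the two color classes, and Lemma~\ref{lem:count} says that the coloring is sparse.

Conversely, let the coloring be sparse.
Let $\alpha$ be a general vector indexed by $V$ that is constant on each component of $(V,R)$.
Let $\alpha'$ be a general vector that vanishes at one chosen vertex of each such component.
Here ``general'' means that all free entries are independent indeterminates.
Define $\beta,\beta'$ in the same way from $(V,B)$. With a further indeterminate $\varepsilon$, put
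\[
w=\alpha+\varepsilon\alpha',\qquad z=\varepsilon^{-1}\beta+\beta'.
\]
These $2n$ entries are algebraically independent.
Since the generators \eqref{eq:coords} are algebraically independent too, the substitution embeds $K_V$ into $\QQ(\alpha,\alpha',\beta,\beta')(\varepsilon)$.
Let $\nu$ be the $\varepsilon$-adic valuation.
Writing $\alpha_e$ for the difference of $\alpha$ along $e$, and similarly for the other vectors, we have
\begin{align*}
W_e&=\varepsilon\alpha'_e, & d_e&=\alpha'_e\beta_e+O(\varepsilon) &&\text{for }e\in R,\\
W_e&=\alpha_e+O(\varepsilon), & d_e&=\alpha_e\beta'_e+O(\varepsilon) &&\text{for }e\in B.
\end{align*}
The vectors $(\alpha'_e)_{e\in R}$ and $(\beta_e)_{e\in R}$ are general points of linear spaces with rank functions $r$ and $r'$.
The same holds for $(\beta'_e)_{e\in B}$ and $(\alpha_e)_{e\in B}$.
By sparsity for $|F|=1$, none of these entries is zero.
Theorem~\ref{thm:bernstein} shows that the residues of the $d_e$ are algebraically independent within each color.
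The two colors use disjoint sets of indeterminates, so all the residues are independent.
Hence $\nu$ is trivial on $L_G$. Finally, $\nu(W_e/W_f)=1$ for $e\in R$ and $f\in B$.
\end{proof}

\begin{corollary}\label{cor:star}
Let $G$ be a 1-dof graph and let $\rho$ be generic on $V$.
Let $u$ be a cubic vertex that lies in no rigid subgraph with at least three vertices.
Then the coloring whose red edges are the edges at $u$ is active.
\end{corollary}
\begin{proof}
We check sparsity. A nonempty red set $F$ has $r(F)=|F|$, and $r'(F)\geq1$ since $u$ has no blue edge.

Let $F$ be blue, with connected components $F_1,\dots,F_s$.
Suppose that $F_k$ has $n_k$ vertices, of which $m_k$ are neighbors of $u$, and put $c_k=\max\{m_k-1,0\}$.
Contracting the red edges identifies the neighbors of $u$, so
\[
r(F)+r'(F)=\sum_{k=1}^s(2n_k-2-c_k).
\]
It suffices to show that $|F_k|\leq2n_k-3-c_k$.
For $m_k\leq1$ this is Laman's inequality.
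For $m_k\geq2$, the subgraph formed by $F_k$ and the $m_k$ edges from it to $u$ is not rigid.
Hence $|F_k|+m_k\leq2(n_k+1)-4$, which is the required inequality.
\end{proof}

We also need to know which angles stay constant in a generic motion.
The proof uses the classical projective invariance of infinitesimal rigidity; see~\cite{CW}.

\begin{lemma}\label{lem:angle}
Let $\rho$ be generic on $V$ and let $e,e'\in E$.
If $W_e/W_{e'}$ is algebraic over $L_G$, then $e$ and $e'$ lie in a common rigid component.
\end{lemma}
\begin{proof}
By genericity, the minimal equation of $W_e/W_{e'}$ over $L_G$ is an identity in the coordinates.
Differentiating it, we see that $e$ and $e'$ have the same angular velocity in every infinitesimal motion of every realization with algebraically independent coordinates.

Take such a realization $p$, with an infinitesimal motion $\dot p$, and put $\hat p_u=(p_u,1)\in\RR^3$.
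Define linear forms on $\RR^2\times\RR$ by $q_u(\xi,t)=\langle\dot p_u,\xi-tp_u\rangle$.
Infinitesimal motions correspond in this way to families of linear forms with
\[
q_u(\hat p_u)=0\quad(u\in V),\qquad q_u(\hat p_v)+q_v(\hat p_u)=0\quad(uv\in E).
\]
For each edge $f=uv$ there is a unique alternating form $A_f$ on $\RR^3$ with $A_f(\hat p_u,\cdot)=q_u$ and $A_f(\hat p_v,\cdot)=q_v$.
It represents the infinitesimal isometry that moves $f$.
The angular velocity of $f$ is $A_f(\mathbf e_1,\mathbf e_2)$, where $\mathbf e_1,\mathbf e_2$ are the first two unit vectors.

Let $g\in\mathrm{GL}_3(\QQ)$, and let $c_u$ be the last coordinate of $g\hat p_u$.
The points $g\hat p_u/c_u$ again give a realization with algebraically independent coordinates.
The forms $c_u^{-1}q_u\circ g^{-1}$ give an infinitesimal motion of it, with alternating forms $A_f(g^{-1}\cdot,g^{-1}\cdot)$.
Therefore $A_e-A_{e'}$ vanishes on $(g^{-1}\mathbf e_1,g^{-1}\mathbf e_2)$ for all $g$, so $A_e=A_{e'}$.
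Thus $\dot p$ is trivial on the endpoints of $e$ and $e'$, and (R3) applies.
\end{proof}

\section{Points at constant distances from three vertices}
\label{sec:three}

In this section points lie in $\CC^2$, with coordinates $(w,z)$.
Let $a,b,c$ be points such that all entries of $T=(d_{ab},d_{bc},d_{ac})$ are nonzero.
We describe a surface $S_T\subset\CC^3$, defined over $\QQ(T)$, that contains the triple
$\ell=(\ell_a,\ell_b,\ell_c)=(d_{va},d_{vb},d_{vc})$ for every point $v$.

If $a,b,c$ are collinear, write $b=(1-\kappa)a+\kappa c$, so that $\kappa=(d_{ab}+d_{ac}-d_{bc})/(2d_{ac})$.
We let $S_T$ be the plane given by Stewart's relation
\[
(1-\kappa)\ell_a+\kappa\ell_c-\ell_b=\kappa(1-\kappa)d_{ac}.
\]
It is parallel to $(1,1,1)$, and it determines $T$.

Otherwise $t=(\ell_a-\ell_b,\ell_a-\ell_c)$ is an affine coordinate system for $v$.
Then $\ell_a=W_{a,v}Z_{a,v}$ is a quadratic polynomial $q_T(t)$ that splits into two linear factors.
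We let $S_T$ be the surface $\ell_a=q_T(t)$, which is the image of $v\mapsto\ell$.
Again $S_T$ determines $T$: the unique critical point of $\ell_a$ on it is $(0,d_{ab},d_{ac})$, and similarly for $\ell_b$.

The next lemma is an algebraic form of a fact about $K_{3,m}$ for large $m$.
Its real version is contained in the classification in~\cite{KO}.

\begin{lemma}\label{lem:three}
Let $k\subset\CC$ be a countable algebraically closed field with $T\notin k^3$.
Let $\Gamma\subseteq S_T$ be an irreducible variety of positive dimension that is defined over $k$ and not contained in a coordinate plane.
Then $a,b,c$ are collinear, and $\Gamma$ is a line with direction $(1,1,1)$.
\end{lemma}
\begin{proof}
Applying automorphisms of $\CC$ over $k$, we obtain triangles with infinitely many distinct triples $T_1,T_2,\dots$ such that $\Gamma\subseteq S_{T_m}$ for all $m$.
If $a,b,c$ are collinear, then the $S_{T_m}$ are distinct planes parallel to $(1,1,1)$, and we are done.

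Suppose that they are not collinear.
The distinct polynomials $q_{T_m}$ agree on the projection of $\Gamma$ to the $t$-plane.
This projection is therefore a line or a smooth conic.

If it is a smooth conic $h=0$, then $q_{T_m}=q_{T_1}+\tau_mh$ for distinct numbers $\tau_m$.
The discriminant of the conic $q_{T_1}+\tau h$ is a cubic polynomial in $\tau$, whose leading coefficient is the nonzero discriminant of $h$.
It vanishes at every $\tau_m$, a contradiction.

If it is a line, choose an affine parameter $s$ on it.
The three nonzero polynomials $\ell_u(s)$, $u\in\{a,b,c\}$, do not depend on $m$.
For each $m$, the corresponding point $v$ is an affine function of $s$, so
\[
\ell_u(s)=(\omega_u+s\xi)(\zeta_u+s\eta),\qquad d_{uu'}=(\omega_u-\omega_{u'})(\zeta_u-\zeta_{u'}),
\]
with $(\xi,\eta)\neq(0,0)$.
If $\xi\eta\neq0$, then $\ell_u=\xi\eta(s-s_u)(s-s'_u)$ with $s_u=-\omega_u/\xi$ and $s'_u=-\zeta_u/\eta$, and
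$d_{uu'}=\xi\eta(s_u-s_{u'})(s'_u-s'_{u'})$.
If $\xi\eta=0$, then $\ell_u=\gamma_u(s-s_u)$ with $\gamma_u\neq0$, and $d_{uu'}=-(\gamma_u-\gamma_{u'})(s_u-s_{u'})$.
In either case the polynomials $\ell_u$ leave only finitely many possibilities for $T_m$, a contradiction.
\end{proof}

\section{Realizations of small defect}
\label{sec:defect}

The following theorem is the core of the paper.

\begin{theorem}\label{thm:core}
Let $G$ be rigid and let $\rho$ be an injective realization with $\df V\leq2$.
Then $K_V$ is algebraic over $L_G$.
\end{theorem}
\begin{proof}
Take a counterexample with $n$ minimal; clearly $n\geq3$.
Deleting edges only makes $L_G$ smaller, so by (R1) we may assume that $G$ is Laman.
Call a rigid subgraph a \emph{body} if it has at least three and fewer than $n$ vertices.
By (D1) and minimality,
\begin{equation}\label{eq:body}
K_{V_B}\text{ is algebraic over }L_G\text{ for every body }B.
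\end{equation}
We will show that all cubic vertices have the same median level for every valuation, and then contradict this.

\medskip\noindent\emph{Step 1: cubic vertices.}
Suppose that $v$ has degree two. Then $G-v$ is Laman, so $K_{V\setminus\{v\}}$ is algebraic over $L_G$ by minimality.
By (D2) the same holds for $K_V$, a contradiction.
Thus all degrees are at least three. Since
\begin{equation}\label{eq:degrees}
\sum_{u\in V}(4-\deg u)=6,
\end{equation}
there are at least six cubic vertices.
Hence for each cubic vertex there are two other cubic vertices not adjacent to it.

Let $v$ be cubic, with neighbors $a,b,c$, and put $H=G-v$ and $U=V\setminus\{v\}$.
By (R2) we may assume that $H+ab$ is Laman, so $H$ is a 1-dof graph.
By minimality, $K_U$ is algebraic over $L_H(d_{ab})$. By (D2), $K_V$ is algebraic over $L_G(d_{ab})$. Therefore
\begin{equation}\label{eq:moves}
d_{ab}\text{ is transcendental over }L_G.
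\end{equation}
It follows that $\td K_U=\td L_H+1$ and $\td K_V=\td L_G+1$. With $f(v)=\td(L_G/L_H)$, we get
\begin{equation}\label{eq:defect}
\df(V\setminus\{v\})=\df V-2+f(v)\leq f(v).
\end{equation}

\medskip\noindent\emph{Step 2: if $f(v)>0$, then $f(v)=1$ and the neighbors of $v$ are collinear.}
Let $k$ be the algebraic closure of $L_H$, let $T=(d_{ab},d_{bc},d_{ac})$, and let $\ell=(d_{va},d_{vb},d_{vc})$.
Let $\Gamma$ be the smallest variety over $k$ containing $\ell$. It is irreducible of dimension $f(v)$ and lies in no coordinate plane.
By Step~1, $T$ has transcendence degree one over both $k$ and $k(\ell)$.
So $\ell$ still has transcendence degree $f(v)$ over $k(T)$, and is a generic point of $\Gamma$ over that field.
Since $\ell\in S_T$, we have $\Gamma\subseteq S_T$. The claim follows from Lemma~\ref{lem:three}.

\medskip\noindent\emph{Step 3: $f(v)=0$ for every cubic vertex $v$.}
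Suppose that $f(v)=1$. Then $a,b,c$ are collinear and $\df(V\setminus\{v\})\leq1$.
Let $v',v''$ be two other cubic vertices not adjacent to $v$.

The set $V\setminus\{v'\}$ contains $a,b,c$, so its defect is positive by (D1) and (D3).
By \eqref{eq:defect} and Step~2, this defect is one and the neighbors of $v'$ are collinear.
Two different collinear triples would give defect at least two:
list the vertices of both triples, ending with one that is outside the first triple, and apply (D3) twice.
Hence the neighbors of $v'$ are $a,b,c$, and the same holds for $v''$.

Let $\ell',\ell''$ be the triples of squared distances from $v',v''$ to $a,b,c$.
They lie in the plane $S_T$ and have nonzero entries in $L_G$.
If they differ, apply Lemma~\ref{lem:three} to the line through them, with $k$ the algebraic closure of $L_G$; this is allowed by~\eqref{eq:moves}.
In either case, $\ell'-\ell''$ is a multiple of $(1,1,1)$.
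Thus $d_{v'a}-d_{v'b}=d_{v''a}-d_{v''b}$, so $v''$ lies on the perpendicular to the line $ab$ through $v'$.
Now (D3) gives $\df\{a,b,c,v',v''\}\geq2$, contradicting $\df(V\setminus\{v\})\leq1$.

Consequently, for every cubic vertex $v$, the field $L_G$ is algebraic over $L_{G-v}$, and by~\eqref{eq:defect} $\rho$ is generic on $V\setminus\{v\}$.
In particular, the lengths of $G-v$ are algebraically independent. Proposition~\ref{prop:median} gives:
\begin{itemize}
\item[$(*)$] For every valuation of $K_V$ trivial on $L_G$, all cubic vertices have the same median level.
\end{itemize}

\medskip\noindent\emph{Step 4: every cubic vertex lies in a body.}
Suppose that the cubic vertex $u$ does not.
Let $v,v'$ be two other cubic vertices not adjacent to $u$.
Corollary~\ref{cor:star} applies to $u$ in $G-v$.
It gives a valuation of $K_{V\setminus\{v\}}$, trivial on $L_{G-v}$, for which the three edges at $u$ are higher than all other edges of $G-v$.
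Extend it to $K_V$. The extension is trivial on $L_G$, since $L_G$ is algebraic over $L_{G-v}$.
At least two edges at $v'$ belong to $G-v$, and they are not incident with $u$.
So the median level of $v'$ is lower than that of $u$, contradicting $(*)$.

\medskip\noindent\emph{Step 5: the contradiction.}
Let $v$ be cubic and let $B$ be a maximal body containing $v$.
As a rigid subgraph of a Laman graph, $B$ is an induced Laman subgraph.
A cubic vertex has at least two edges in any body containing it, and by \eqref{eq:body} and \eqref{eq:moves} it cannot have three.
So $v$ has degree two in $B$, and $B-v$ is Laman.

Let $m>0$ be the number of edges leaving $V_B$.
The vertices of $B$ contribute $6-m$ to the sum~\eqref{eq:degrees}, so there is a cubic vertex $v'$ outside $B$.
Let $B'$ be a body containing $v'$.

We claim that $v\notin V_{B'}$.
Otherwise $B$ and $B'$ share an edge at $v$. Their union is then rigid, and it spans $G$ by the maximality of $B$.
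Using the common edge in~\eqref{eq:coords}, we see that $K_V$ is generated by $K_{V_B}$ and $K_{V_{B'}}$.
By~\eqref{eq:body} it is algebraic over $L_G$, a contradiction.

Choose an edge $e$ of $B-v$ and an edge $e'$ of $B'$ at $v'$. Both belong to $G-v$.
Let $\nu$ be any valuation of $K_V$ trivial on $L_G$.
By~\eqref{eq:body}, all edges of a body have the same level.
Hence the median levels of $v$ and $v'$ are the levels of $e$ and $e'$, and $(*)$ gives $\nu(W_e/W_{e'})=0$.
As this holds for every such $\nu$, the ratio $W_e/W_{e'}$ is algebraic over $L_G$, and therefore over $L_{G-v}$.

By Lemma~\ref{lem:angle}, a rigid component $C$ of $G-v$ contains $e$ and $e'$.
It contains $B-v$ by (R3), and it does not span $G-v$, which is not rigid.
So $C\cup B$ is a body containing $B$ and $v'$. This contradicts the maximality of $B$.
\end{proof}

\section{Classification of the largest families}
\label{sec:largest}

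We begin with the example that shows optimality.

\begin{example}\label{ex:dixon}
Dixon's first motion~\cite{Dixon} places the two parts of $K_{3,3}$ at
\[
\bigl(\sqrt{s_i+\tau},\,0\bigr)\quad\text{and}\quad\bigl(0,\,\sqrt{t_j-\tau}\bigr),\qquad i,j\in\{1,2,3\}.
\]
The squared lengths $s_i+t_j$ do not depend on $\tau$.
If the positive numbers $s_i,t_j$ are algebraically independent, then these lengths have transcendence degree five.
Attach $n-6$ further vertices of degree two, at generic positions for $\tau=0$.
Each adds two independent lengths, and each can follow the motion for small $\tau$.
The result is a Laman graph with a proper flexible labeling of transcendence degree $5+2(n-6)=2n-7$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $j=2n-3-\rk G$.
The labelings in the general statement form a semialgebraic set defined over $\QQ$, so it suffices to bound the transcendence degree of each of them.
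Such a labeling has an injective realization with $\td(K_V/L_G)\geq j+1$.
Add $j$ edges to obtain a rigid graph $G'$. Then $K_V$ is still transcendental over $L_{G'}$.
Theorem~\ref{thm:core} gives $\df V\geq3$, that is, $\td K_V\leq2n-6$. Hence
\[
\td L_G\leq2n-6-(j+1)=\rk G-4.
\]
For rigid $G$, the set in question is $\Lambda_G$ and the bound is $2n-7$.
Example~\ref{ex:dixon} attains it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonproper}]
Let $\lambda$ be a flexible labeling with $\td L_G\geq2n-6$.
Choose a compatible realization $\rho$ for which $K_V$ is transcendental over $L_G$.
Then $\td K_V\geq2n-5$, so $\rho$ is not injective by Theorem~\ref{thm:core}.
Let $\rho(u)=\rho(v)$ with $u\neq v$. These vertices are not adjacent, since lengths are positive.

Now $\rho$ is a realization of $G/uv$, which has $n-1$ vertices. Hence $\td K_V\leq2n-5$.
Equality must hold, so $\rho$ is generic as a realization of $G/uv$, and
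\[
\rk(G/uv)=\td L_G=2n-6.
\]
Thus $G/uv$ has one degree of freedom and $\lambda\in\Lambda_{uv}$.
This proves the bound.
In a component of dimension $2n-6$, the flexible labelings of transcendence degree $2n-6$ are Zariski dense.
Such a component is therefore one of the stated varieties $\Lambda_{uv}$.

Conversely, suppose that $G/uv$ has one degree of freedom.
Its generic realizations induce flexible labelings of $G$, and these are Zariski dense in $\Lambda_{uv}$.
As $\Lambda_{uv}$ is irreducible of the maximal dimension $2n-6$, it is a component.
\end{proof}

For instance, let $G$ be $K_{2,3}$ with an edge added in the larger part, and let $u,v$ form the smaller part.
Then $G/uv$ is a triangle with a pendant edge, so $\Lambda_{uv}$ is a component of dimension $4=2\cdot5-6$.
Attaching vertices of degree two gives examples for all $n\geq5$.

Finally, the theorems weaken the genericity needed for rigidity from $2n$ independent coordinates to $2n-2$.

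\begin{corollary}
An injective realization of a rigid graph has no nontrivial continuous motion if its $2n$ coordinates have transcendence degree at least $2n-2$.
For every $n\geq6$, this fails with $2n-3$ in place of $2n-2$.
\end{corollary}
\begin{proof}
The hypothesis gives $\td K_V\geq2n-5$, and so $\td L_G\geq2n-5$ by Theorem~\ref{thm:core}.
By Theorem~\ref{thm:main}, the induced labeling is not proper flexible.
For the second statement, apply a generic isometry to the realization in Example~\ref{ex:dixon}.
\end{proof}

\section{Conclusion}

Every paradoxical motion with distinct vertices costs at least four equations on the edge lengths of a Laman graph,
and the families that cost three all come from identifying two vertices.
We have not classified the proper families of the extremal dimension $2n-7$.
We expect each of them to contain six vertices performing Dixon's first motion.
The proof above does not reach this case, because deleting a cubic vertex then no longer leaves a generic realization,
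and Theorem~\ref{thm:active} does not apply.

\end{document}
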